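\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Non-positive trivalent graphs on surfaces]{Enumeration of non-positive trivalent graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a bijection between the non-positive $G_2$ diagrams on a
triangulated marked surface and the labellings of the triangulation by
dominant weights on the edges and invariant elements of crystals in the
triangles. The number of diagrams with prescribed cut weights is therefore
a product of tensor product multiplicities. On the way, Westbury's
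bijection between words and irreducible triangular diagrams is extended
from tensor powers of the seven dimensional crystal to all tensor products
of highest weight crystals of type $G_2$.
\end{abstract}
\maketitle

\section{Introduction}
This paper enumerates the trivalent graphs on an oriented surface in which
every internal disc face has at least six sides. The surface may have any
genus, any number of boundary components and any number of punctures,
provided it has a triangulation with vertices at the punctures and at marked
boundary points. There are usually infinitely many such graphs. We get
finite sets by prescribing, for each edge of the triangulation, the least
weight of a cut through the graph in the homotopy class of that edge.

These graphs are Kuperberg's basis webs for the Lie algebra $G_2$. In the
disc, the relation between their number and the dimension of a space of
invariant tensors is due to him \cite{Ku}. Westbury \cite{W1} gave a
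bijection between words in seven letters and irreducible triangular
diagrams, and deduced a bijection between graphs in the disc and lattice
walks. The resulting numbers have been studied in \cite{BTWZ} and
\cite{Sc}. Reduction rules for rank two webs on surfaces are given in
\cite{SW}. Webs on triangulated surfaces have since been parametrised for
$A_2$, by Douglas and Sun \cite{DS} and by Frohman and Sikora \cite{FS},
and for $C_2$, by Ishibashi, Sun and Yuasa \cite{ISY}. Closed surfaces
are treated for $A_2$ in \cite{SuW}. We know of no such parametrisation for
$G_2$, the remaining simple Lie algebra of rank two.

Our main result, Theorem \ref{main}, supplies one. It shows that the number
of diagrams with weight $\lambda_e$ on each edge $e$ is
\begin{equation}\label{count}
\prod_{\text{triangles }efg}
\dim\bigl(V(\lambda_e)\otimes V(\lambda_f)\otimes V(\lambda_g)\bigr)^{G_2},
\end{equation}
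where $V(\lambda)$ is the irreducible representation of highest weight
$\lambda$. Here a diagram may also have loops and boundary edges labelled by
the adjoint representation. The proof is bijective, and it describes the
effect of a change of triangulation. The main theorem of \cite{W1} is the
case $\lambda_1=\dots=\lambda_r=\omega_1$ of Corollary \ref{tri}. We do not
assume that theorem, or Kuperberg's dimension count. Our labels are elements
of crystals; in contrast with \cite{DS} and \cite{ISY}, we do not compare
them with tropical cluster coordinates.

Several ingredients come from earlier work. Cut paths, and the use of
curvature to compare them, are from \cite{Ku}. Section \ref{diagrams} proves
what we need about them using dual complexes, as is done for $A_2$ in
\cite{FKK}. The word of a diagram is defined as in \cite{KK} and \cite{W1}.
The substitutions on words are the plactic relations of Lecouvey \cite{Le}.
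The statement that Westbury's bijection takes rotation to promotion appears,
with examples, in \cite[\S7.3]{W2}, and the analogue for $A_2$ is proved in
\cite{PPR} and \cite{Pa}. We need this statement and prove it in Proposition
\ref{disc}. Finally, the description of a diagram by corner arcs and crossing
strands in Section \ref{bijections} is modelled on \cite{DS} and \cite{FS}.
For $A_2$ the middle of a triangle is a honeycomb. For $G_2$ we never draw
it, and use the crystal to classify it.

\section{Words}
This section collects the facts about crystals that we use. The general
theory is in \cite{HK} and the crystals of type $G_2$ are in \cite{KM}.

We write $(a,b)$ for the weight $a\omega_1+b\omega_2$, where $V(\omega_1)$
has dimension $7$ and $V(\omega_2)$ has dimension $14$. The simple roots are
$(2,-1)$ and $(-3,2)$, and $\lambda\le\mu$ means that $\mu-\lambda$ is a sum
of simple roots. Let $B(\lambda)$ be the crystal of $V(\lambda)$, with
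highest element $u_\lambda$. The crystal $B=B(\omega_1)$ is
\[ 1\xrightarrow{1}2\xrightarrow{2}3\xrightarrow{1}0\xrightarrow{1}\bar3
\xrightarrow{2}\bar2\xrightarrow{1}\bar1 . \]
The letters $1,2,3,0$ have weights $(1,0),(-1,1),(2,-1),(0,0)$, and a bar
changes the sign. To apply $f_i$ or $e_i$ to a word, replace each letter $c$
by $\varepsilon_i(c)$ minus signs followed by $\varphi_i(c)$ plus signs and
cancel pairs $+-$. Then $f_i$ acts at the first surviving $+$ and $e_i$ at
the last surviving $-$.

The component of a word $w$ is isomorphic, in a unique way, to some
$B(\lambda)$. We call $\lambda$ the \emph{shape}, $\sh w$, and write $w^+$ and
$w^-$ for the highest and lowest words of the component. The operators keep
every factor of a word in its component. A word $w_1\dots w_n$ is highest if
and only if, for all $i$ and $k$, $\varepsilon_i(w_k)$ is at most the $i$-th
coordinate of $\wt(w_1\dots w_{k-1})$. These are the lattice walks of
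\cite{W1} which start at the origin. Prefixes of highest words are highest
and suffixes of lowest words are lowest. Since the letters have distinct
weights, the component of a word is determined by the shapes of its
prefixes.

\begin{defn} An element of a crystal is invariant if it is highest and has
weight zero. The set of invariant elements of
$B(\lambda_1)\otimes\dots\otimes B(\lambda_r)$ is
$I(\lambda_1,\dots,\lambda_r)$. Promotion is the bijection
\[ \pr\colon I(\lambda_1,\dots,\lambda_r)\to
I(\lambda_2,\dots,\lambda_r,\lambda_1),\qquad b\otimes c\mapsto c^+\otimes b^-,\]
where $b$ is the first tensor factor.
\end{defn}
The size of $I(\lambda_1,\dots,\lambda_r)$ is the dimension of the space of
invariants in $V(\lambda_1)\otimes\dots\otimes V(\lambda_r)$. If $C$ is a
tensor product of highest weight crystals, the invariant elements of
$B(\mu)\otimes C\otimes B(\nu)$ are
\begin{equation}\label{ends}
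u_\mu\otimes b\otimes u_\nu^-\quad\text{with $\mu-\varepsilon(b)$ dominant and }
\nu=\mu+\wt b,
\end{equation}
where $\varepsilon(b)=(\varepsilon_1(b),\varepsilon_2(b))$.

A word of length two has shape $0$, $\omega_1$, $\omega_2$ or $2\omega_1$,
and we say that its \emph{angle} is $0$, $2$, $4$ or $6^+$ respectively. The
only word of angle $0$ is $1\bar1$. Those of angle $2$ are
\begin{equation}\label{Y}
10,\ 1\bar3,\ 1\bar2,\ 2\bar2,\ 2\bar1,\ 3\bar1,\ 0\bar1,
\end{equation}
and those of angle $4$ are
\[ 12,\ 13,\ 23,\ 20,\ 2\bar3,\ 30,\ 3\bar3,\ 3\bar2,\ 00,\ 0\bar3,\ 0\bar2,\
\bar3\bar2,\ \bar3\bar1,\ \bar2\bar1 .\]
A longer word has a sequence of angles, which is constant on its component.
The only highest words with angles $(4,4)$, $(4,6^+)$, $(6^+,4)$ are $123$,
$121$, $112$ respectively.

We use five isomorphisms between components, determined by
\[ U\colon\emptyset\mapsto1\bar1,\quad Y\colon1\mapsto10,\quad
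T\colon11\mapsto123,\quad R\colon112\mapsto121,\quad L=R^{-1}. \]
Applying one of them to a factor of a word commutes with the operators.
Reversing a word and barring its letters exchanges $e_i$ with $f_i$ and
preserves shapes. So this mirror symmetry preserves $U$, $Y$, $T$ and
exchanges $R$ with $L$. The values of $Y$ are listed in order in \eqref{Y}.
Applying $f_1,f_2,f_1,f_1,f_2,f_1$ in turn gives
\begin{align*}
T&\colon 21,31,01,\bar31,\bar21,\bar11\mapsto120,130,230,200,300,000,\\
R&\colon 212,312,012,\bar312,\bar212,\bar112\mapsto122,132,232,202,302,002.
\end{align*}
Applying $f_2,f_1,f_1,f_2,f_1$ in turn gives
\[ L\colon131,231,201,301,001\mapsto113,213,223,323,023. \]
Applying $f_1,f_1,f_2,f_1$ gives $T(02)=23\bar3$. On lowest words we have
$R(\bar1\bar2\bar1)=\bar2\bar1\bar1$.

\section{Diagrams}\label{diagrams}
Let $\Sigma$ be a compact connected oriented surface and $M$ a finite set of
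points which meets every boundary component. The points of $M$ in the
interior are punctures. They are removed when we speak of homotopies or of
the universal cover.

\begin{defn} A diagram is a finite graph embedded in $\Sigma\setminus M$,
possibly with closed loops, whose edges and loops are either single or
double. It meets $\partial\Sigma$ exactly in its vertices of valency one.
Every other vertex meets three single edges, or two single edges and a double
edge.
\end{defn}
Diagrams are taken up to isotopy and two moves. The first is
\emph{recutting}, as in \cite{W1}: a letter H with four single legs and a
double bar is replaced by a letter I with the same legs and a single bar. So
we may always assume that no double edge joins two trivalent vertices. The
second \emph{exchanges} a single loop and a double loop which bound an
annular region with no puncture.

Angles are measured in units of $\pi/6$. At a vertex with three single edges
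each angle is $2$. At a vertex with a double edge, the angle between the
single edges is $4$ and the other two angles are $1$. The angle of a region
is the sum of the angles at its corners. This is unchanged by recutting.
\begin{defn} A diagram is non-positive if every region which is a disc,
contains no puncture and does not meet $\partial\Sigma$ has angle at least
$12$.
\end{defn}
When all edges are single, this says that these regions have at least six
sides.

A \emph{cut path} goes from region to region by crossing a single edge, with
weight $\omega_1$, or by crossing a double edge, with weight $\omega_2$, or by
running along the bar of a letter I made of single edges, also with weight
$\omega_2$. Its weight is the sum of these. The last two cases correspond
under recutting, and we always take cut paths in the representative with no
double edge between trivalent vertices.

For the rest of this section and the next two, diagrams are non-positive and
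lie in a disc without punctures. Euler's formula shows that every component
meets the boundary. We identify a diagram with its dual complex $K$, a
contractible planar complex made of discs and edges joined at cut vertices.
Single and double edges are dual to \emph{short} and \emph{long} edges.
Trivalent vertices are dual to Euclidean triangles, which are either
equilateral or \emph{half rhombi} with angles $1,4,1$. Recutting changes the
diagonal of a rhombus. Every interior vertex of $K$ has angle at least $12$.
So the Gauss--Bonnet formula gives
\begin{equation}\label{GB} \sum(6-\theta)\ge12 \end{equation}
for any polygonal disc in $K$, where $\theta$ runs over its boundary angles.

The boundary of $K$ is a closed path $x_0,x_1,\dots,x_n=x_0$, which may
repeat vertices. We call the positions $x_i$ \emph{gaps}. The angle of a gap
is the total angle at its vertex if this vertex occurs only once in the
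boundary, and is $\infty$ otherwise.

A \emph{step} is a short edge, of weight $\omega_1$, or else a long edge or
the long diagonal of two adjacent equilateral triangles, of weight
$\omega_2$. Cut paths correspond to sequences of steps, which we simply call
paths. At each intermediate vertex a path has an angle on the left and an
angle on the right. An angle is $\infty$ if the sector is not contained in
$K$. A finite angle is odd exactly when one step is short and the other is
long.

\begin{defn} A path is taut if, on each side, it has no angle less than $5$
and no run of consecutive angles $5,6,\dots,6,5$ (including the run $5,5$).
\end{defn}
Equivalently, on each side, $\sum(6-\theta)\le1$ for every run of consecutive
angles.

\begin{lemma}\label{bigon} A taut path does not meet itself. If arcs of two
taut paths together bound a disc, then their ends are vertices and each arc
has an intermediate vertex with angle $5$ facing the disc.
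\end{lemma}
\begin{proof} A simple loop in a taut path would contribute at most $6+1$ to
\eqref{GB}. Two arcs which meet at angles $\theta,\theta'\ge1$ contribute at
most $14-\theta-\theta'$. So $\theta=\theta'=1$ and each arc contributes $1$.
Steps which cross away from a vertex do so at angle at least $2$.
\end{proof}
In particular, two taut paths with a common end do not cross away from the
vertices.

\begin{lemma}\label{glue} Let $K$ be obtained by gluing $K_1$ and $K_2$ along
a boundary path $\gamma$ which is taut in both. Then a taut path $\delta$ in
$K_1$ is taut in $K$.
\end{lemma}
\begin{proof} Fix a side of $\delta$. If its angle at $v$ changes, then $v$
is an intermediate vertex of $\gamma$ and the new angle is
$\theta_2(v)+g+g'$. Here $\theta_2(v)$ is the angle of $\gamma$ in $K_2$, and
$g,g'\ge0$ are the angles between the steps of $\delta$ and those of $\gamma$
before and after $v$. So the new angle is at least $5$.

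Suppose that a run $5,6,\dots,6,5$ appears. In it take a maximal string of
vertices with changed angles which are joined by steps common to $\delta$ and
$\gamma$. At each end of the string either the run ends, with angle $5$, or
$\delta$ leaves $\gamma$, and then the corresponding $g$ or $g'$ is at least
$1$. Hence $\sum(6-\theta_2)\ge2$ over the string, and $\gamma$ is not taut in
$K_2$.
\end{proof}

A short step and a long step meeting at angle $5$ are two sides of a
parallelogram with angles $1,5,1,5$, made of two half rhombi. To \emph{swap}
them is to replace them by the other two sides. This preserves the weight.

\begin{prop}\label{dist} Any two vertices $x,y$ are joined by a taut path.
A swap takes a taut path to a taut path, and any two taut paths from $x$ to
$y$ are related by swaps. Their common weight $d(x,y)$ is strictly less than
the weight of every other path from $x$ to $y$. Exactly one of them has no
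angle $5$ on the left, and it is reached from any other by swaps to the left.
\end{prop}
\begin{proof} Suppose first that $K$ has only short edges. Write $s$ for a
short step and $l$ for a long step. Two steps meeting at angle
$\theta\le4$ can be replaced as follows, using the triangles which meet the
sector between them.
\[\begin{array}{c|ccc|cc|ccc}
\text{steps}&ss&ss&ss&sl&sl&ll&ll&ll\\
\theta&0&2&4&1&3&0&2&4\\ \hline
\text{new steps}&\emptyset&s&l&s&ss&\emptyset&ss&sss
\end{array}\]
Each replacement lowers the weight. A swap lowers the two neighbouring angles
on its side by $1$, so successive swaps along a run $5,6,\dots,6,5$ produce an
angle $4$. Hence a path which is not taut can be replaced by one of lower
weight, and eventually by a taut path.

A swap to the left changes the numbers $6-\theta$ on the left from $a,1,b$ to
$a+1,c,b+1$ with $c\le-1$. It changes those on the right from $a',c',b'$ to
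$a'-1,1,b'-1$. Both changes preserve the bound on sums over runs.

Let $\gamma\ne\delta$ be taut paths from $x$ to $y$. We use induction on the
number of steps of $\gamma$. If they have a common intermediate vertex, divide
them there. Otherwise they bound a disc, and by Lemma \ref{bigon} we can swap
$\gamma$ towards this disc. The parallelogram lies in the disc, because
$\delta$ crosses neither $\gamma$ nor the new path away from a vertex. So the
area decreases, and after finitely many swaps there is a common intermediate
vertex.

Swaps to the left must terminate, since each adds the area of a parallelogram
to the signed area swept out, and there are finitely many taut paths. Two
distinct taut paths from $x$ to $y$ contain arcs which bound a disc. These
arcs run in the same direction, because the distance from $x$ increases along
both. The disc is on the left of one of them, which therefore has an angle
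$5$ on the left.

In general, let $\hat K$ be obtained by attaching a half rhombus to each long
edge of the boundary path, and recutting. Taut paths in $K$ are taut in
$\hat K$ by Lemma \ref{glue}. A taut path in $\hat K$ with ends in $K$ stays in
$K$, by Lemma \ref{bigon} applied to the path and a long edge. So the result
for $\hat K$ gives the result for $K$.
\end{proof}
It follows from Lemma \ref{glue} that cutting $K$ along a taut path between two
gaps does not change distances within either piece.

\section{Discs}
In this section all edges are short and $x_0$ is a chosen base gap. A
\emph{site} is a gap, or a pair of consecutive gaps, not including $x_0$,
with angles
\[ (0),\quad(2),\quad(4,4),\quad(4,6)\quad\text{or}\quad(6,4). \]
Its \emph{type} is $U$, $Y$, $T$, $R$ or $L$ respectively. The
\emph{reduction} $K_\sigma$ at a site $\sigma$ is obtained by deleting the edge
at $\sigma$ for type $U$, the triangle for type $Y$, the three triangles for
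type $T$, and the two triangles at the gap of angle $4$ for types $R$ and $L$.
In the last three cases let $z$ be the vertex joined to a gap of angle $4$ in
$\sigma$ by an interior edge. It gives a new gap of $K_\sigma$. In these three
cases the site is replaced by gaps with angles
\begin{equation}\label{after}
({\ge}6),\qquad({\ge}8,4),\qquad(4,{\ge}8).
\end{equation}

Reduction preserves distances between gaps outside $\sigma$. For types $U$,
$Y$ and $T$ we have cut along a taut path. For types $R$ and $L$, the two gaps
next to $\sigma$ are joined by a short step and a long step through $z$. This
path is taut in both $K$ and $K_\sigma$, and cutting along it leaves the same
piece in both.

\begin{lemma}\label{chain} Suppose that every site contains the gap $x_j$,
where $0\le j<n$. Then $K$ is a chain from $x_0$ to $x_j$ of edges and rhombi,
each rhombus being joined to the chain by the ends of its long diagonal. In
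particular $j\ne0$, so every diagram with $n>0$ has a site.
\end{lemma}
\begin{proof} Call a vertex special if it is $x_0$, $x_j$ or a cut vertex.
Both ends of a block which is an edge are special. Consider a block which is a
disc and has at most two special vertices. Along an arc of non-special boundary
vertices every angle is at least $4$, and an angle next to a $4$ is at least
$8$. So the arc contributes at most $2$ to \eqref{GB}, and in the case of
equality it starts and ends with $4$. A special vertex contributes at most $4$.
Hence there are two special vertices, each has angle $2$, and their neighbours
have angle $4$. The block is therefore a rhombus.

Thus every block has at least two special vertices. So each end block contains
$x_0$ or $x_j$ as a vertex which is not a cut vertex. The blocks therefore form
a chain, and each has exactly two special vertices.
\end{proof}

\begin{prop}\label{disc} There is a word $w(K)=w_1\dots w_n$ such that
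$\wt(w_1\dots w_k)=d(x_0,x_k)$ for all $k$. It has the following properties.
\begin{enumerate}
\item The word $w(K)$ is invariant. For each site $\sigma$ it is obtained from
$w(K_\sigma)$ by applying the type of $\sigma$ to the corresponding factor.
\item Moving the base from $x_0$ to $x_1$ replaces $w(K)$ by $\pr w(K)$.
\item $\sh(w_{i+1}\dots w_j)=d(x_i,x_j)$ for all $0\le i\le j\le n$.
\item The map $w$ is a bijection from diagrams with $n$ boundary points to
invariant words of length $n$.
\end{enumerate}
\end{prop}
\begin{proof} We prove existence and (1)--(3), for all base gaps at once, by
induction on $n$ and then on area. The case $n=0$ is trivial. Statement (3)
follows from (1) and (2), since $i$ promotions move $w_{i+1}\dots w_j$, within
its component, to a prefix. Taking $j=i+2$ shows that the angles of $w(K)$ are
those of the gaps, with every angle of at least $6$ recorded as $6^+$.

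By induction and \eqref{after}, the type of a site $\sigma$ can be applied to
the corresponding factor of $w(K_\sigma)$. Call the result $w_\sigma$. It is
invariant, and its prefix of length $k$ has weight $d(x_0,x_k)$ whenever
$x_k\notin\sigma$. Also by induction:
\begin{equation}\label{move}
\text{if $x_1\notin\sigma$, moving the base to $x_1$ replaces $w_\sigma$ by
$\pr w_\sigma$.}
\end{equation}
The main point is that $w_\sigma=w_\tau$ for any two sites.

Suppose first that $\sigma$ and $\tau$ neither overlap nor are adjacent. If each
survives the reduction of the other, then the reductions commute, and so do the
substitutions. The claim then follows by induction. Otherwise we may assume that
a triangle deleted at $\sigma$ has a vertex in $\tau$. This vertex must be $z$.
It has angle $4$ or $6$, so one of its boundary neighbours is also in $\tau$. If
$z$ has angle $4$, or if $\sigma$ has type $T$, both of these neighbours are in
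$\sigma$ or adjacent to it, which is excluded. So, up to mirror symmetry,
$\sigma$ has type $R$, the angle at $z$ is $6$ and the other angle of $\tau$ is
$4$.

In this case the four triangles at $\sigma$ form a strip attached to the rest of
$K$ only at its two tips, and $\tau$ is a site of type $R$ on the opposite side.
One reduction turns the strip into an edge followed by a rhombus, and the other
into a rhombus followed by an edge. Distances add at cut vertices, so the words
of the two reductions have the form
\[ p\,112\,q\,\bar2\bar1\bar1\,r\qquad\text{and}\qquad
p\,121\,q\,\bar1\bar2\bar1\,r .\]
Both $w_\sigma$ and $w_\tau$ are therefore $p\,121\,q\,\bar2\bar1\bar1\,r$.

Now suppose that $\sigma\cup\tau$ is a run of consecutive gaps, with $\sigma$
first. By \eqref{move} we may assume that the run is $x_1,\dots,x_{m-1}$. The two
words agree after the first $m$ letters. Neither site has type $U$, because the
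neighbours of such a site have angle $\infty$ when $n>2$. If the run has four
gaps and the middle two form a site, we compare $\sigma$ and $\tau$ with that
site. Up to mirror symmetry this leaves the cases in the table below. For each
reduction it shows the angles between $x_0$ and $x_m$ and the corresponding
prefix of the word.
{\small\[\begin{array}{l|c|ll|ll|l}
\text{run}&d(x_0,x_m)&K_\sigma&&K_\tau&&\text{result}\\ \hline
2,2&0&0&1\bar1&0&1\bar1&10\bar1\\
2,4,4&\omega_1&2,4&100&0,6^+&1\bar11&1000\\
2,4,6&\omega_2&2,6^+&102&0,6^+,4&1\bar112&1002\\
2,6,4&2\omega_1&4,4&123&2,4,6^+&1001&1023\\
4,4,4&2\omega_1&6^+,2&110&2,6^+&101&1230\\
4,4,4&\omega_2&6^+,2&11\bar3&2,6^+&102&123\bar3\\
4,4,6&\omega_1+\omega_2&6^+,4&112&2,6^+,4&1012&1232\\
6,4,6&2\omega_2&4,6^+,4&1212&4,6^+,4&1212&1122\\
4,6,4&3\omega_1&6^+,4,4&1123&4,4,6^+&1231&1213\\
4,6,6,4&4\omega_1&6^+,4,6^+,4&11213&4,6^+,4,6^+&12131&12113
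\end{array}\]}
In finding the angles we have used that $z$ is not a vertex of the run. Indeed
there are no multiple edges, by Lemma \ref{bigon}, and non-consecutive gaps of
the run are at distance $\omega_2$, $2\omega_1$ or $3\omega_1$.

By induction the two prefixes are highest words with the given angles, and both
have weight $d(x_0,x_m)$. For the runs in the first seven lines this alone
forces the entries shown. For $6,4,6$ the distance is given by the two long
steps from $x_0$ to $z$ to $x_4$. In the last two lines it is given by the
straight path along the far side of the strip of triangles at the run. These
paths have angle $6$ on one side, hence at least $6$ on the other, and so are
taut. The angles and the weight then force the prefixes. In every line the
values in Section 2 show that both substitutions give the word in the last
column. This proves the claim.

Let $w$ be the common value of the $w_\sigma$. Its prefix of length $j$ has
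weight $d(x_0,x_j)$ if some site avoids $x_j$. Otherwise $K$ is a chain as in
Lemma \ref{chain}, and $x_j$ is a site of type $U$ or $Y$. Then $w_jw_{j+1}$ is
$1\bar1$ or $Y(0)=2\bar2$, and again the prefix has the right weight. So
$w=w(K)$, which proves (1). Unless $K$ is a single edge, Lemma \ref{chain} gives
a site avoiding $x_1$, and (2) follows from \eqref{move}. For a single edge (2)
is clear. This completes the induction.

It remains to prove (4). Suppose that $w(K)$ has a factor with angles
$(4,6^+)$. If the second gap has angle $6$, reduce. Otherwise attach a rhombus
along the two edges at the second gap, creating a site of type $L$ whose
reduction is $K$. The new diagram is non-positive, and by (1) its word is
obtained by applying $L$. The mirror operation realises $R$, and the two
operations are inverse to each other.

Suppose $w(K)=w(K')$, and choose a site of $K$. If its type is $U$, $Y$ or $T$,
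then it is also a site of $K'$ and we reduce both. If its type is $R$ or $L$,
we apply the operation just described to both. The new words are equal, the
operation can be undone, and $K$ has become smaller. So $K=K'$ by induction.

For surjectivity we use induction on $n$. An invariant word with a factor in the
image of $U$, $Y$ or $T$ comes from a shorter invariant word. We obtain its
diagram by attaching an edge, a triangle, or three triangles at a gap of angle
at least $6$. So it is enough to produce such a factor using $R$ and $L$. Write
the word as $pcq$, where $c$ is the first letter other than $1$ and $2$. Since
$R(112)=121$ and $R(212)=122$, a factor $12$ can be moved freely within $p$. If
$c$ is $3$ or $\bar2$, then $p$ contains a $2$ and hence a factor $12$. Moving it
to the end of $p$ gives $123$ or $2\bar2$. If $c$ is $0$, $\bar3$ or $\bar1$, then
$p$ has more $1$s than $2$s. Moving factors $12$ to the front repeatedly makes
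$p$ end in $1$, and this gives $10$, $1\bar3$ or $1\bar1$.
\end{proof}
The last paragraph is an algorithm for the inverse map.

\section{Polygons}
We now allow long edges again, and pass to arbitrary dominant weights.
\begin{defn} A polygon of type $(\lambda_1,\dots,\lambda_r)$ is a non-positive
diagram in the disc whose boundary is divided into $r$ consecutive taut paths,
its sides, of weights $\lambda_1,\dots,\lambda_r$. The order of a side is its
sequence of short and long edges.
\end{defn}
Take a gap inside a side, between a short edge and a long edge. To \emph{swap}
the polygon at this gap, remove the parallelogram there if the angle is $5$.
Otherwise the angle is at least $7$, and we attach a parallelogram along the two
edges. By Lemma \ref{glue} and Proposition \ref{dist} the result is a polygon of
the same type. Swapping twice at a gap changes nothing. A \emph{class} is an
equivalence class of polygons under swaps.

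\begin{lemma}\label{two} Let $g\ne h$ be gaps of angle $5$ inside sides of a
polygon. Then either they have the same parallelogram, or each keeps its angle
when we swap at the other, and the two swaps commute.
\end{lemma}
\begin{proof} The angle at $h$ changes only if $h$ is a corner of the
parallelogram at $g$. If it were an acute corner, then $h$ would be next to $g$
on a side, giving a run $5,5$. If it is the other obtuse corner, then this
parallelogram fills the whole angle at $h$.
\end{proof}

\begin{prop}\label{poly} There is a bijection $b$ from classes of polygons of
type $(\lambda_1,\dots,\lambda_r)$ to $I(\lambda_1,\dots,\lambda_r)$. Each class
has exactly one member with given orders on the sides. Moving the base to the
next corner corresponds to promotion.

Suppose that $K$ is cut along a taut path of weight $\mu$, from the base to the
end of the $k$-th side, into polygons $K_1$ and $K_2$. Write
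$b(K)=b'\otimes b''$, where $b'$ consists of the first $k$ factors. Then
\begin{equation}\label{cut}
b(K_1)=b'\otimes u_\mu^-,\qquad b(K_2)=u_\mu\otimes b''.
\end{equation}
\end{prop}
\begin{proof} Fix the orders. The map $K\mapsto\hat K$ replaces each long
boundary edge by two short edges with a gap of angle $4$ between them. It is a
bijection from diagrams with the given boundary to diagrams with short edges and
with angle $4$ at these gaps. To see that it is onto, we cut off the half rhombi
at these gaps. They do not overlap: by Lemma \ref{bigon}, a step which enters one
of them ends at its obtuse vertex, and no two of these gaps are consecutive.

By Proposition \ref{disc}, the condition on angles says that $w(\hat K)$ lies in
the appropriate tensor product of copies of $B$ and of
$B(\omega_2)\subset B\otimes B$. The $i$-th side is taut if and only if the
distance between its ends is $\lambda_i$, that is, if and only if its factor of
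$w(\hat K)$ has shape $\lambda_i$. The tensor product belonging to this side has
exactly one component of that shape, which we identify with $B(\lambda_i)$. This
defines $b(K)$, and shows that $b$ is a bijection from polygons with the given
orders to $I(\lambda_1,\dots,\lambda_r)$.

Removing a parallelogram from $K$ changes $\hat K$ by a reduction of type $R$ or
$L$. This changes the factor belonging to one side by an isomorphism of crystals,
so it does not change $b(K)$. All orders can be reached by swaps, so the first
two statements follow.

Write $w(\hat K)=pq$, where $p$ belongs to the first side, and let $q'p'$ be the
word based at the next corner. By Proposition \ref{disc}(3), corresponding
prefixes of $p$ and $p'$ have the same shape, and likewise for $q$ and $q'$. Since
$q'$ is highest and $p'$ is lowest, $q'=q^+$ and $p'=p^-$. Finally \eqref{cut}
holds because cutting does not change the distances from the base.
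\end{proof}

A \emph{triangular diagram} over $(\lambda_1,\dots,\lambda_r)$ is a polygon with a
side $AX$, then $r$ sides from $X$ to $Y$ with these weights and with fixed orders,
and then a side $YA$. It is \emph{irreducible} if $AX$ and $YA$ meet only at $A$ and
each is the only taut path between its ends. When all $\lambda_i$ are $\omega_1$,
these are the irreducible triangular diagrams of \cite{W1}.

\begin{cor}\label{tri} For all dominant weights $\lambda_1,\dots,\lambda_r$,
deleting the first and last factors of $b(K)$ is a bijection from irreducible
triangular diagrams over $(\lambda_1,\dots,\lambda_r)$ to
$B(\lambda_1)\otimes\dots\otimes B(\lambda_r)$.
\end{cor}
\begin{proof} In this proof we swap only on $AX$ and $YA$. By Proposition
\ref{poly} and \eqref{ends}, classes correspond to pairs $(\mu,b)$ with
$\mu-\varepsilon(b)$ dominant. Attaching a \emph{tail}, that is, a new edge at $A$
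whose free end becomes the corner, adds $\omega_1$ or $\omega_2$ to $\mu$ and does
not change $b$. So $\mu=\varepsilon(b)$ exactly when no member of the class has a
tail.

In such a class a member of least area has no angle $5$ inside $AX$ or $YA$. By
Proposition \ref{dist} these sides, and all their subpaths, are the only taut paths
between their ends. A second common vertex would therefore give a tail. So this
member is irreducible.

Conversely let $K$ be irreducible, and consider the diagrams obtained from it by
successively attaching parallelograms. In all of them the two sides meet only at
$A$. We show that this set is closed under removals, by induction on the number
attached. Let the last parallelogram be attached at $g$, and let $h\ne g$ have angle
$5$. The parallelograms at $g$ and $h$ differ, since otherwise the sides would have
met at $h$ before the last attachment. By Lemma \ref{two} we can make the removal at
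$h$ before the attachment at $g$, and induction applies. So this set is the whole
class. No member has a tail, and $K$ is the only irreducible member.
\end{proof}

\section{Bijections}\label{bijections}
We return to the surface. Let $\Delta$ be a triangulation of $\Sigma$ with vertex
set $M$. Two sides of a triangle may be the same edge. A diagram is \emph{clasped}
if, for each boundary edge $e$ of $\Delta$, no cut path homotopic to $e$ has lower
weight than $e$, and the single ends on $e$ come before the double ends. Any other
fixed order would do as well. If $\Sigma$ has no boundary, every diagram is clasped.

Choose a corner in each triangle. A \emph{labelling} of $\Delta$ is a dominant
weight $\lambda_e$ for each edge $e$, together with an element of
$I(\lambda_e,\lambda_f,\lambda_g)$ for each triangle, where $e,f,g$ are its sides
read from the chosen corner.

\begin{theorem}\label{main} There are inverse bijections between clasped
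non-positive diagrams on $\Sigma$ and labellings of $\Delta$, with the following
properties.
\begin{enumerate}
\item The weight $\lambda_e$ is the least weight of a cut path homotopic to $e$.
\item Moving the chosen corner of a triangle changes its label by promotion.
\item Changing the diagonal of a quadrilateral changes only the labels inside it.
The labels before and after the change are given by applying \eqref{cut}, with
$k=2$, to $b$ and to $\pr b$, for a unique invariant element $b$ of the tensor
product of the crystals of the four sides.
\end{enumerate}
\end{theorem}

We begin with the map from diagrams to labellings. A diagram is in \emph{normal
position} if it is transverse to $\Delta$ and its part in each triangle is a polygon
with three sides. Here double edges between trivalent vertices are allowed.

Every clasped non-positive diagram has a normal position. Start from any transverse
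position. If a side of a triangle is not taut in that triangle, it is not a boundary
edge. Move it to a taut path in the triangle, recutting the edges that this path runs
along. This can be done by an isotopy because a taut path is simple. The total weight
of the edges of $\Delta$ decreases, so the process stops.

In normal position, label each edge by its weight and each triangle by the map $b$ of
Proposition \ref{poly}. The universal cover is a tree of triangles. By repeated use of
Lemma \ref{glue}, a lifted edge is taut in every finite subtree of triangles which
contains it. Any homotopic cut path lifts to such a subtree, so Proposition \ref{dist}
gives (1).

\begin{lemma} The labelling does not depend on the normal position.
\end{lemma}
\begin{proof} First take two positions related by isotopy and recutting, and fix a
lifted triangle. Its two polygons lie in the dual complex of one sufficiently large
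subtree of triangles. By (1), each is bounded by three taut paths between the same
three corners. Swap each of these paths outwards for as long as possible. Each swap
attaches a parallelogram to the polygon and so preserves its class. By the last
statement of Proposition \ref{dist} we reach the same three paths from both positions.
So the classes are equal.

Now consider an annular region between a single loop and a double loop. In normal
position the edges of $\Delta$ cross it from one loop to the other, since taut paths
do not backtrack. Exchanging the loops therefore exchanges some pairs of adjacent
parallel arcs in the triangles. Each such exchange is the result of two swaps: attach
a parallelogram at one end of the pair and remove it at the other.
\end{proof}

Statement (2) is part of Proposition \ref{poly}. For (3), two adjacent triangles in
normal position form a polygon with four sides, by Lemma \ref{glue}. A taut path
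between the other two corners gives a normal position for the new triangulation. So
(3) also follows from Proposition \ref{poly}.

We turn to the inverse map. A labelling gives a class of polygons in each triangle, and
a choice of order on every edge gives polygons which can be glued. The result need not
be non-positive, so we have to understand how it depends on the orders.

Fix a class of polygons with three sides, and a member $K_0$ of least area, viewed as a
graph in a triangle. It has no angle $5$ inside a side. A component with no trivalent
vertex joins two different sides, and we call it a \emph{corner arc}. Between a corner
arc and its corner there are only corner arcs. This is because the two boundary paths
from the corner to the arc are taut, have the same ends and admit no swap, so they
coincide in the dual complex. Enclose the trivalent vertices, and the edges between
them, in a central disc disjoint from the corner arcs. Call this disc the \emph{core},
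and call the edges from it to the sides \emph{legs}. Legs and corner arcs are
\emph{strands}.

\begin{defn} A drawing of the class is obtained from $K_0$ in two stages. First
reorder the corner arcs at each corner in any way. Then add a collar along each side,
in which the strands continue through a sequence of crossings, each of a single strand
with a double strand. No two strands may cross more than once in the whole triangle.
\end{defn}
We \emph{resolve} a drawing by replacing each crossing by the graph dual to a
parallelogram. This is placed so as to give angle $5$ to the regions between the two
strands before and after the crossing, and angle $1$ to the other two regions.

\begin{lemma}\label{draw} The resolutions of the drawings are exactly the members of
the class. A gap inside a side has angle $5$ if and only if the two strands which end
there cross. In that case the gap and the crossing bound an empty triangle.
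\end{lemma}
\begin{proof} Suppose that the strands at a gap cross. Either they cross in the collar
of this side, or they are corner arcs at the same corner. So the triangle they form
with the gap does not contain the core. A strand entering this triangle cannot end in
it, and can cross only one of the two strands. It would have to cross that strand
twice. So the triangle is empty and the angle is $5$. Deleting the crossing, and
exchanging the two strands from there to the gap, gives a drawing whose resolution is
the swap at this gap.

Next we show, by induction on the number of crossings, that each resolution is in the
class and has no other angles $5$. Reordering corner arcs is achieved by swaps and
preserves area. This settles the case of no crossings. Otherwise delete the outermost
crossing in some collar, at the gap $g$. The strands at $g$ now do not cross, so by
induction the angle there is not $5$. Restoring the crossing is therefore a swap. Let
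$h\ne g$ have angle $5$ after it is restored. By Lemma \ref{two}, either the
parallelogram at $h$ is this crossing, or $h$ had angle $5$ already. In both cases the
strands at $h$ cross.

Finally, at a gap between a single and a double strand which do not cross, the swap
adds a crossing and gives another drawing. So the set of resolutions is closed under
swaps.
\end{proof}

A drawing of a labelling is a drawing in each triangle, such that the orders agree
along interior edges and are the prescribed ones on boundary edges. These exist by
Proposition \ref{poly} and Lemma \ref{draw}. The strands join up to form single and
double \emph{curves}, which are closed or end on cores or on $\partial\Sigma$. If the
resolution is non-positive then it is in normal position, it is clasped by the proof of
(1), and it has the given labelling. Conversely, every diagram with this labelling is
the resolution of a drawing. So the next two lemmas complete the proof.

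\begin{lemma} A drawing with the least number of crossings has a non-positive
resolution.
\end{lemma}
\begin{proof} Suppose that $F$ is a disc region of angle less than $12$, with no
puncture and not meeting $\partial\Sigma$. The edges of $\Delta$ cut $F$ into pieces
arranged in a tree. There is more than one piece, since each triangle is non-positive.
A piece at a leaf meets the boundary of its triangle in just one gap, which is inside a
side, so its angle is at least $5$. The angle of $F$ is even, because its angles $1$
come in pairs at the ends of double edges. Hence there are two leaves, each of angle
$5$, and the other pieces have no corners at trivalent vertices.

By Lemma \ref{draw}, $F$ is a strip between a single curve and a double curve, with a
crossing at each end and none in between. The two crossings are distinct, since
otherwise the strip would close up to a M\"obius band. Delete them both and exchange
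the two curves along the strip. This gives a drawing with fewer crossings.
\end{proof}

\begin{lemma} If two drawings $D,D'$ of a labelling have non-positive resolutions, then
these resolutions are the same diagram.
\end{lemma}
\begin{proof} Identify the $k$-th single point on an edge in $D$ with the $k$-th single
point on that edge in $D'$, and likewise for double points. Curves of the same kind do
not cross, so this identifies the curves of $D$ with those of $D'$, together with the
sequences of edges they meet.

In the universal cover each curve follows a path without backtracking in the tree of
triangles. So the edges met by both of two lifted curves are consecutive on each. Between
two such edges the curves are corner arcs at the same corner, and all their crossings lie
in the collars of these edges. Two lifted curves cross at most once. Otherwise they would
bound a bigon containing no core. A curve entering a bigon has to leave by the same side,
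and so forms a smaller bigon. An innermost bigon would be a region of angle $10$.

We use induction on the number of pairs of points on an edge which are ordered
differently in $D$ and $D'$. If there are none, the polygons in each triangle agree by
Proposition \ref{poly}. Otherwise there is such a pair which is adjacent in $D$, on an
interior edge. Lift it to the cover. Let $g$ be the gap between the two points, and let
$\gamma$ and $\delta$ be the curves through them.

Suppose that $\gamma$ and $\delta$ meet finitely many common edges. At each end of this
sequence of edges, either they end on $\partial\Sigma$, or they leave the last collar as
two strands which are not corner arcs at the same corner. In both cases their order
there is the same in $D$ and $D'$. So they cross the same number of times in $D$ and
$D'$. Their orders at $g$ differ, so they cross once, and the crossing is on opposite
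sides of $g$ in the two drawings.

In $D$ the crossing and $g$ bound a triangle with no core. It is empty, because no two
curves cross twice. Its image in $\Sigma$ is a strip along two edges of the drawing
which leave the crossing. Slide the crossing along this strip to just beyond $g$. This
gives a drawing with an isotopic resolution. The order changes only at the gaps in the
strip, and at each of these it disagreed with $D'$. So induction applies.

Suppose instead that there are infinitely many common edges. Then $\gamma$ and $\delta$
are lifts of closed curves. Their sequences of edges are periodic and agree on a half
line, so they agree everywhere, and a non-trivial covering transformation preserves both
curves. They do not cross in either drawing, since a crossing would be repeated. In $D$
the translates of $g$ divide the strip between them into rectangles, which are empty as
before. So the strip covers an annular region between a single loop and a double loop.
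Exchange these loops. Again the order changes only where it disagreed with $D'$, and
induction applies.
\end{proof}

Theorem \ref{main} is now proved, and with it the formula \eqref{count}.

\begin{example} A torus with one puncture has a triangulation with three edges and two
triangles. So there are $|I(\lambda,\mu,\nu)|^2$ non-positive diagrams with weights
$\lambda,\mu,\nu$. If all three weights are $2\omega_1$, there are two polygons in each
triangle: three single corner arcs, and the graph dual to an equilateral triangle of side
two. Gluing these gives the four diagrams. The one made only of corner arcs is the loop
around the puncture.
\end{example}

Finally, take $\Sigma$ to be a disc with $n\ge3$ marked boundary points, give every
boundary edge the weight $\omega_1$, and take the diagonals from one vertex. By
\eqref{ends}, a labelling is then a lattice walk of length $n$ from the origin to itself,
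and Theorem \ref{main} becomes the enumeration in \cite{W1}.

\end{document}
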